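# Matrix Stochastic Exponentials with Independent Increments: Moments, Uniform Integrability, and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Černý and Ruf proved that, for a complex-valued special semimartingale with independent increments, the mean of the stochastic exponential is the stochastic exponential of the drift. We extend their theorem, including its integrability criterion and its martingale assertion, to matrices, to moments of every positive order, and, for orders at least one, to the infinite horizon. Jumps may be singular and may occur at fixed times. At infinity the result is a non-commutative Kakutani theorem. It rests on a two-sided comparison of a martingale with its stochastic exponential, whose growth exponent is optimal. In the Schatten $q$-norm the comparison is dimension-free exactly when $1<q<\infty$. In the trace and operator norms, the loss for small martingales is exactly logarithmic in the dimension.

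## 1. Introduction

The stochastic exponential $Z=\mathscr E(Y)$ of a $\mathbb C^{d\times d}$-valued semimartingale $Y$ solves $\mathrm dZ=Z_-\,\mathrm dY$ with $Z_0=I$. The case where $Y$ has independent increments is met in several areas.

- *Fourier and Mellin transforms*, e.g., Černý and Ruf [3].
- *Densities and exponential martingales*, e.g., Kakutani [10], Kallsen and Muhle-Karbe [11].
- *Linear stochastic dynamics*, e.g., Behme [1], Behme and Mentemeier [2].
- *Products of independent matrices and operators*, e.g., Skorokhod [18], Liao [15], Huang et al. [7].

For $d=1$ and bounded time intervals, Černý and Ruf [3, Theorem 4.1] determine when $\mathscr E(Y)$ is integrable, compute its mean, and show that it is never a strict local martingale. Their proof uses that $|\mathscr E(Y)|$ is again the stochastic exponential of a process with independent increments. Matrix norms have no such property, yet all three conclusions survive.

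Call a random matrix $X$ *degenerate* if some deterministic vector $v\ne0$ satisfies $Xv=0$ almost surely or $v^\top X=0$ almost surely. Define the deterministic time
$$\tau=\inf\{t>0: I+\Delta Y_t\text{ is degenerate}\}.$$
For $d=1$ this is the time $\tau$ of [3]. Write $|\cdot|$ for the operator norm and $B^Y$ for the drift of a special semimartingale $Y$. Theorem 3.1 treats moments of every order $p>0$, and for $p=1$ it reads as follows.

**Theorem 1.1.** *Let $Y$ be a $\mathbb C^{d\times d}$-valued semimartingale with independent increments. If $Y$ is special, then $\sup_{s\le t}|\mathscr E(Y)_s|$ is integrable and*
$$\mathsf E[\mathscr E(Y)_t]=\mathscr E(B^Y)_t,\qquad t\ge0.$$
*Conversely, if $T<\tau$ and $\mathscr E(Y)_T$ is integrable, then $Y^T$ is special. If $\mathscr E(Y)$ is a local martingale, then it is a martingale.*

For Lévy processes with $I+\Delta Y$ invertible, the direct assertion is due to Behme [1, Proposition 3.1]; see also [2, Section 2]. Theorem 1.1 needs neither stationarity nor invertibility, and it includes the converse.

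The next statement, drawn from Theorems 5.1 and 5.2, concerns the whole time axis. Here $\nu$ is the compensator of the jump measure of $Y$, and $[Y]^c$ is the continuous part of $[Y]=\sum_{i,j}[Y^{ij},\overline{Y^{ij}}]$.

**Theorem 1.2.** *For a $\mathbb C^{d\times d}$-valued local martingale $Y$ with independent increments, the following are equivalent.*

- (i) *$\mathscr E(Y)$ is uniformly integrable.*
- (ii) *$\sup_{t\ge0}|\mathscr E(Y)_t|$ is integrable.*
- (iii) *$[Y]^c_\infty+(|x|^2\wedge|x|)*\nu_\infty<\infty$.*

*If $\mathscr E(Y)$ is merely bounded in $L^1$, then $\mathsf E[\mathscr E(Y)_\infty]$ is a projection. It equals $I$ if and only if (i)–(iii) hold.*

For non-negative scalar products, (iii) is Kakutani's criterion [10] and the last assertion is his dichotomy. Almost sure convergence of products of independent invertible matrices is characterized by Liao [15]; our concern is convergence in mean. Theorem 5.4 allows a drift and carries the formula of Theorem 1.1 to $t=\infty$.

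Behind Theorem 1.2 lies a quantitative estimate. Let $|\cdot|_q$ denote the Schatten $q$-norm and put $\|X\|_{p,q}=\mathsf E[|X|_q^p]^{1/p}$.

**Theorem 1.3.** *Let $1\le p<\infty$, $1<q<\infty$, and $r=\max\{2,p,q\}$. There is $C=C(p,q)$ such that, for every $d$, every $\mathbb C^{d\times d}$-valued local martingale $Y$ with independent increments and $Y_0=0$, and every $T\ge 0$,*
$$\frac yC\le\Big\|\sup_{t\le T}|\mathscr E(Y)_t-I|_q\Big\|_{L^p}\le Cy\exp(Cy^r),\qquad\text{where } y=\|Y_T\|_{p,q}.$$
*The exponent $r$ cannot be lowered. For $q\in\{1,\infty\}$ there is no upper bound in terms of $y$ alone, however small $y>0$ is.*

*Proof.* Combine Theorem 4.1(1) with Examples 4.6 and 4.7. ∎

The closest estimate we know is that of Huang et al. [7, Theorem 5.1]. For independent centred $\xi_k$ and $2\le p\le q<\infty$, it bounds $\|\prod_k(I+\xi_k)-I\|_{p,q}$ by $d^{1/q}(\mathrm e^{(q-1)v}-1)^{1/2}$, where $v=\sum_k\|\xi_k\|_{p,\infty}^2$. That bound has explicit constants and can be the better one for large $y$, but it is one-sided and involves $d$. Theorem 1.3 gives the true order whenever $y\le1$, and it reaches $p=1$, which Theorem 1.2 requires. The case $p=q=2$ is an elementary orthogonality computation.

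Section 2 collects notation and tools. Section 3 treats bounded time intervals. Section 4 proves Theorem 1.3 and its sharp substitute for $q\in\{1,\infty\}$. Section 5 treats the infinite horizon, and Section 6 lists what remains open.

## 2. Setup and notation

### 2.1. Preliminaries

We work under the usual conditions and follow the notation of Jacod and Shiryaev [9]. The norms $|\cdot|_q$, $1\le q\le\infty$, are submultiplicative and satisfy $d^{-1/2}|x|_2\le|x|_q\le d^{1/2}|x|_2$. The Schatten class on $\ell^2$ is $\mathcal S^q$, with $\mathcal S^\infty$ the compact operators. Matrix units are denoted by $e_{jk}$, and products are ordered from left to right. For a random element $X$ of a normed space, $\|X\|_p=\mathsf E[|X|^p]^{1/p}$.

Throughout, $Y$ is a $\mathbb C^{d\times d}$-valued semimartingale such that $Y_0=0$ and $Y_t-Y_s$ is independent of $\mathscr F_s$ for $s\le t$. We write $Z=\mathscr E(Y)$, and $\mu$ for the jump measure of $Y$. The characteristics of $Y$, in particular $\nu$ and $[Y]^c$, are deterministic [9, II.4.15]. By [9, II.2.29], $Y$ is special if and only if $|x|\mathbf 1_{|x|>1}*\nu_T<\infty$ for all $T$. In that case $B^Y$ is deterministic.

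An independent sequence $(\xi_k)$ is identified with the process $Y_t=\sum_{k\le t}\xi_k$. In the other direction, Émery [5] shows that along partitions of $[s,t]$ with mesh tending to zero,
$$\prod_k(I+Y_{t_k}-Y_{t_{k-1}})\to\mathscr E(Y-Y^s)_t\quad\text{in probability.}\tag{2.1}$$

### 2.2. The flow

Since $Z$ may be singular, its multiplicative increments need some care.

**Lemma 2.1.** *There are versions $Z_{s,t}$ of $\mathscr E(Y-Y^s)_t$, $s\le t$, with the following properties, where*
$$\operatorname{osc}(s,t)=\sup_{s\le u\le v<t}|Z_{u,v}-I|.$$

1. *Outside one null set, $Z_{s,t}$ is locally bounded and right-continuous in each variable, $Z_{s,t}Z_{t,u}=Z_{s,u}$, and $\operatorname{osc}(s,t)\to0$ both as $t\downarrow s$ and as $s\uparrow t$.*
2. *The family $(Z_{u,v})_{s\le u\le v}$ is independent of $\mathscr F_s$.*
3. *Given $T,\varepsilon>0$ and a finite measure $m$ on $[0,T]$, there are $0=t_0<\dots<t_n=T$ such that $\mathsf P[\operatorname{osc}(t_{i-1},t_i)>\frac12]\le\varepsilon$ and $m((t_{i-1},t_i))\le\varepsilon$ for all $i$.*

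*Proof.* Let $\rho_1<\rho_2<\cdots$ be the times where $|\Delta Y|>\frac12$. Let $G$ be the stochastic exponential of $Y$ with these jumps removed. Both $G$ and $G_-$ are invertible; see Karandikar [13]. Put
$$Z_{s,t}=G_s^{-1}\Big(\prod_{s<\rho_i\le t}G_{\rho_i}(I+\Delta Y_{\rho_i})G_{\rho_i}^{-1}\Big)G_t.$$
For fixed $s$ this solves the required linear equation. Property (1) holds because $G$ and $G^{-1}$ are càdlàg, and (2) follows from (2.1).

By (1), each $t\in[0,T]$ has a neighbourhood $(t-\delta,t+\delta)$ whose two open halves, intersected with $[0,T]$, satisfy the bounds in (3). These bounds pass to subintervals. Take a finite subcover and use its centres and end points as the partition. ∎

For any partition of $[0,T]$,
$$Z_T=\prod_{i=1}^n Z_{t_{i-1},t_i-}(I+\Delta Y_{t_i}).\tag{2.2}$$
The paths $(Z_{t_{i-1},v})_{v<t_i}$ and the jumps $\Delta Y_{t_i}$ are mutually independent, because $\Delta Y_t$ is independent of $\mathscr F_{t-}$.

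### 2.3. Finite products

Let $\xi_1,\dots,\xi_n$ be independent random elements of a separable Banach algebra $(\mathbb A,|\cdot|)$, with a unit $1$ adjoined if necessary. Set
$$S_l=\sum_{j\le l}\xi_j,\qquad U_{k,l}=\prod_{k<j\le l}(1+\xi_j)-1,\qquad U_l=U_{0,l}.$$
A star denotes the largest norm along a sequence, so $U^*=\max_l|U_l|$. Likewise, $(\sum_k d_k)^*$ is the largest norm of a partial sum. If the $\xi_j$ are centred, then $U_l=U_k+(1+U_k)U_{k,l}$ gives
$$U_{k,l}=\mathsf E[U_l\mid\xi_{k+1},\dots,\xi_l]=\mathsf E[U_l-U_k\mid\xi_{k+1},\dots,\xi_l].\tag{2.3}$$
Ottaviani's classical argument has the following multiplicative form.

**Lemma 2.2.** *If $0\le\delta\le\frac12$ and $\mathsf P[|U_{k,n}|\le\delta]\ge\frac12$ for all $k$, then*
$$\mathsf P[U^*>\lambda]\le2\,\mathsf P[2|U_n|+2\delta>\lambda],\qquad\lambda>0.$$
*If the $\xi_j$ are centred, $p\ge1$, and $\|U_n\|_p\le\frac14$, then $\|U^*\|_p\le12\|U_n\|_p$.*

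*Proof.* The event that $k$ is the first index with $|U_k|>\lambda$ is independent of $\{|U_{k,n}|\le\delta\}$. On their intersection, $|U_n|\ge(1-\delta)|U_k|-\delta>\lambda/2-\delta$. Summing over $k$ gives the first claim. For the second, (2.3) and Markov's inequality allow the choice $\delta=2\|U_n\|_p$. ∎

### 2.4. Inequalities in Banach spaces

Let $1\le p<\infty$. Below, $(\varepsilon_k)$ and $(\varepsilon_k')$ are sequences of independent symmetric signs and $(\xi_k')$ is a copy of $(\xi_k)$, all four sequences being independent. By Kahane's inequality, the $L^p$ norms of $\sum\varepsilon_kx_k$ are equivalent for all $p$, and so are those of $\sum\varepsilon_j\varepsilon_k'x_{jk}$.

For independent centred $\eta_k$ in any Banach space, omitting terms does not increase $\|\sum\eta_k\|_p$, by Jensen's inequality. Together with symmetrization and Lévy's inequality, this gives, for every choice of signs,
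$$\Big\|\sum\pm\eta_k\Big\|_p\le2\Big\|\sum\eta_k\Big\|_p,\qquad\Big\|\Big(\sum\eta_k\Big)^*\Big\|_p\le4\Big\|\sum\eta_k\Big\|_p.\tag{2.4}$$

A Banach space is *UMD* if sign changes of martingale differences are uniformly bounded in $L^2$. It has *cotype* $r$ if $(\sum|x_k|^r)^{1/r}\le C\,\mathsf E|\sum\varepsilon_kx_k|$ for all finite sequences. For $1<q<\infty$, the algebra $\mathcal S^q$ is UMD [8, Proposition 5.4.2] and has cotype $r$ for every $r\ge\max\{2,q\}$ [19].

The constants implicit in $\lesssim$ and $\asymp$ depend only on $p$ and the space.

**Proposition 2.3.** *The following hold in a UMD space for $1\le p<\infty$.*

1. *(Hitczenko, McConnell [16]; for $p=1$ see [4, pp. 424–425] and [20, Theorem 1.1].) Let $(d_k)$ and $(d_k')$ be martingale differences for one filtration. If $d_k$ and $d_k'$ have the same conditional law given the past for each $k$, then $\|(\sum d_k)^*\|_p\asymp\|(\sum d_k')^*\|_p$.*
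2. *(Triangular contraction; see Kalton and Weis [12] and [8, Section 7.5].) For deterministic $x_{jk}$, one has $\|\sum_{j<k}\varepsilon_j\varepsilon_k'x_{jk}\|_p\lesssim\|\sum_{j,k}\varepsilon_j\varepsilon_k'x_{jk}\|_p$.*

Suppose $d_k=f_k(\xi_1,\dots,\xi_k)$ are martingale differences in a UMD space, and set $d_k'=f_k(\xi_1,\dots,\xi_{k-1},\xi_k')$. Given $\xi$, the $d_k'$ are independent and centred. Apply Proposition 2.3(1) for each fixed choice of signs, and apply (2.4) conditionally on $\xi$. This yields
$$\Big\|\Big(\sum d_k\Big)^*\Big\|_p\asymp\Big\|\sum d_k'\Big\|_p\asymp\Big\|\sum\varepsilon_kd_k'\Big\|_p\asymp\Big\|\sum\varepsilon_kd_k\Big\|_p.\tag{2.5}$$
In a Hilbert space these quantities are also comparable to $\|(\sum|d_k|^2)^{1/2}\|_p$.

## 3. Moments on bounded time intervals

**Theorem 3.1** (Non-commutative Lévy–Khintchin formula).

1. *For $p,T\in(0,\infty)$, consider the conditions*
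$$\text{(a) } |x|^p\mathbf 1_{|x|>1}*\nu_T<\infty;\qquad\text{(b) } \mathsf E\Big[\sup_{t\le T}|Z_t|^p\Big]<\infty;\qquad\text{(c) } \mathsf E[|Z_T|^p]<\infty.$$
*Then (a) implies (b) and (b) implies (c). If $T<\tau$, the three are equivalent.*
2. *If $Y$ is special, then $\mathsf E[Z_t]=\mathscr E(B^Y)_t$ for all $t\ge0$.*
3. *$Z$ is a local martingale if and only if $Y$ is one, and then $Z$ is a martingale.*

The next lemma takes the place of division by a non-zero scalar.

**Lemma 3.2.** *Let $X$ be non-degenerate and $p>0$. There is $c>0$ such that*
$$\min\{\mathsf E|XX'|^p,\ \mathsf E|X'X|^p\}\ge c\,\mathsf E|X'|^p$$
*for every random matrix $X'$ independent of $X$. Products of independent non-degenerate matrices are non-degenerate, and so is $Z_T$ for $T<\tau$.*

*Proof.* On the compact set $\{|a|=1\}$, the functions $a\mapsto\mathsf E|Xa|^p$ and $a\mapsto\mathsf E|aX|^p$ are positive, and lower semicontinuous by Fatou's lemma. Hence they are bounded away from zero. Conditioning on one factor now proves the first two claims.

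For the last, take the partition of Lemma 2.1(3) with $\varepsilon=\frac12$. Each $Z_{t_{i-1},t_i-}$ is invertible with positive probability, so all factors in (2.2) are non-degenerate. ∎

*Proof of Theorem 3.1.* **From (a) to (b).** We use a stopping argument in the spirit of Hoffmann-Jørgensen [6]. Apply Lemma 2.1(3) with $m(\mathrm dt)=\int_{|x|>1}|x|^p\nu(\mathrm dt,\mathrm dx)$ and $\varepsilon=4^{-p-1}$. Let $(s,t)$ be one of the resulting intervals. For $u\in[s,t)$ and $R>0$ put
$$M_u=\sup_{u\le v<t}|Z_{u,v}|^p\ge1,\qquad\gamma=\sup_{s\le u<t}\mathsf E[M_u\wedge R].$$
Fix $u$ and define
$$\sigma=\inf\{v>u:|Z_{u,v}|>2\},\qquad F=2^p(1+|\Delta Y_\sigma|)^p\mathbf 1_{\sigma<t}.$$
On $\{\sigma\ge t\}$ we have $M_u\le2^p$. On $\{\sigma<t\}$ we have $M_u\wedge R\le F\,(M_\sigma\wedge R)$. Moreover,
$$\mathsf E[F]\le4^p\big(\mathsf P[\operatorname{osc}(s,t)>\tfrac12]+m((s,t))\big)\le\tfrac12.$$

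Let $\sigma_k\downarrow\sigma$ be stopping times with countably many values. Since $M_v$ is independent of $\mathscr F_v$ for each $v$, we get $\mathsf E[F(M_{\sigma_k}\wedge R)\mathbf 1_{\sigma_k<t}]\le\gamma\,\mathsf E[F]$. By right-continuity of the flow, $\liminf_k M_{\sigma_k}\ge M_\sigma$ on $\{\sigma<t\}$. Fatou's lemma therefore gives $\gamma\le2^p+\gamma/2$. Letting $R\uparrow\infty$ yields $\mathsf E[M_s]\le2^{p+1}$.

Finally, $\sup_{t\le T}|Z_t|^p$ is at most the product of the variables $M_{t_{i-1}}$ and $(1+|\Delta Y_{t_i}|)^p$. These are independent and integrable, which proves (b). Clearly (b) implies (c).

**From (c) to (a) when $T<\tau$.** Take the partition with $\varepsilon=\frac12$. All factors in (2.2) are non-degenerate, so by Lemma 3.2 each has a finite $p$-th moment. This settles the contribution of the times $t_i$ to (a).

Let $(s,t)$ be an interval of the partition. Lemma 2.2, applied along finite grids, shows that $W=\sup_{s\le u<t}|Z_{s,u}|$ has a finite $p$-th moment. Put $\sigma=\inf\{u>s:|Z_{s,u}-I|>\frac12\}$, so that $\mathsf P[\sigma\ge t]\ge\frac12$. For $s<u\le\sigma$ we have $|Z_{s,u-}^{-1}|\le2$, and hence
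$$|\Delta Y_u|\le2|Z_{s,u}-Z_{s,u-}|.$$
Thus $|\Delta Y_u|\le2$ for $s<u<\sigma$, and $|\Delta Y_\sigma|\le4W$ on $\{\sigma<t\}$. Since $\nu$ is deterministic,
$$\frac12\int_{(s,t)\times\{|x|>2\}}|x|^p\,\mathrm d\nu\le\mathsf E\Big[\sum_{s<u<t,\ u\le\sigma}|\Delta Y_u|^p\mathbf 1_{|\Delta Y_u|>2}\Big]\le4^p\,\mathsf E[W^p]<\infty.$$
As $\nu([0,T]\times\{|x|>1\})<\infty$, condition (a) follows.

**Proof of (2).** Condition (a) holds with $p=1$ for all $T$. By (b), the local martingale $Z-I-\int Z_-\,\mathrm dB^Y$ has an integrable supremum on bounded intervals, so it is a martingale. Hence $k_t=\mathsf E[Z_t]$ solves $k=I+\int k_-\,\mathrm dB^Y$, that is, $k=\mathscr E(B^Y)$.

**Proof of (3).** If $Y$ is a local martingale, the previous step shows that $Z$ is a martingale.

For the converse, write $Y=Y'+A+x\mathbf 1_{|x|>1}*\mu$, where $Y'$ is a local martingale and $A$ is deterministic and of finite variation. Given $s<t$, let $\mathcal H$ be the set of bounded Borel functions $g:(s,t]\to\mathbb C^{d\times d}$ such that $\int_{(s,t]\times\{|x|>1\}}|g_ux|\,\nu(\mathrm du,\mathrm dx)<\infty$ and the matrix-valued measure
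$$g_u\,\mathrm dA_u+\int_{|x|>1}g_ux\,\nu(\mathrm du,\mathrm dx)$$
vanishes on $(s,t]$. This is a linear space, stable under left multiplication by bounded Borel matrix functions. A finite variation process is a local martingale exactly when it has locally integrable variation and zero compensator. Therefore, for adapted càglàd $H$, the process $\int H\mathbf 1_{(s,t]}\,\mathrm dY$ is a local martingale if and only if almost every path of $H$ lies in $\mathcal H$.

Now let $Z$ be a local martingale. By Lemma 2.1(3) and induction, it suffices to prove that $Y^t$ is a local martingale when $Y^s$ is one and $\mathsf P[\operatorname{osc}(s,t)\le\frac12]>0$.

Almost every path of $u\mapsto Z_sZ_{s,u-}$ lies in $\mathcal H$, and the two factors are independent. By Fubini's theorem there is a deterministic path $g$ with $|g-I|\le\frac12$ on $(s,t]$ such that $Z_sg\in\mathcal H$ almost surely. The linear subspace $\{a\in\mathbb C^{d\times d}:ag\in\mathcal H\}$ then contains $\mathsf E[Z_s]$, which equals $I$ by (2). So $g\in\mathcal H$, and hence $I=g^{-1}g\in\mathcal H$. This says that $Y^t-Y^s$ is a local martingale. ∎

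**Remark 3.3.** For $\tilde Y=\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)$ one has $\mathscr E(\tilde Y)=I+\tilde Y$, and no jump is degenerate. Theorem 3.1 thus contains two classical facts that we use below: (a) is equivalent to $\mathsf E|Y_T|^p<\infty$, and $Y$ is a martingale if it is a local martingale. ∎

**Example 3.4** (No degenerate jump can be admitted in (1)). Suppose $\mathsf E|X|^p<\infty$ and $Xv=0$ almost surely, with $v\neq0$. Let $\theta\ge0$ be independent of $X$ with $\mathsf E[\theta^p]=\infty$. For $\xi_1=X-I$ and $\xi_2=\theta vv^*$ one has $Z_2=X$, so (c) holds and (a) fails. A left null vector is handled by transposing and reversing the order of the two jumps.

On the other hand, almost surely singular jumps are allowed. For example, $X=d\,e_{kk}$ with $k$ uniform on $\{1,\dots,d\}$ is non-degenerate. ∎

**Example 3.5** (One column may be a strict local martingale). Let $d=3$ and $Y=\theta\mathbf 1_{[1,\infty)}e_{12}+We_{23}$, where $W$ is a Brownian motion and $\theta$ is independent of $W$ and not integrable. The last column of $Z_t$ is $(\theta(W_t-W_{t\wedge1}),W_t,1)^\top$. It is a local martingale and is not integrable for $t>1$. ∎

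## 4. Comparison of a martingale with its stochastic exponential

**Theorem 4.1** (Moment bounds in Schatten norms). *Let $Y$ be a local martingale, $T\geq 0$, $1\le p<\infty$, and $1\le q\le\infty$. Put $y=\|Y_T\|_{p,q}$ and $z=\|\sup_{t\le T}|Z_t-I|_q\|_p$.*

1. *If $1<q<\infty$ and $r=\max\{2,p,q\}$, then $y/C\le z\le Cy\exp(Cy^r)$ with $C=C(p,q)$.*
2. *There is $C=C(p)$ such that, for every $q$,*
$$\|Z_T-I-Y_T\|_{p,q}\le Cy^2\log(2d)\qquad\text{whenever } Cy\log(2d)\le1.$$

We first prove both parts for finite products. Until the proof of the theorem, $\xi_1,\dots,\xi_n$ are independent, centred, and in $L^p$, and $y=\|S_n\|_p$.

**Lemma 4.2.** *Let $\mathbb A$ be UMD, let $(D_j)$ be $L^p$ martingale differences for the filtration generated by $(\xi_j)$, and let $\Gamma\subset\{(j,k):j<k\le n\}$. Then $V_l=\sum_{(j,k)\in\Gamma,\,k\le l}D_j\xi_k$ satisfies*
$$\|V^*\|_p\lesssim\Big\|\sum_{(j,k)\in\Gamma}\varepsilon_j\varepsilon_k'D_j\xi_k'\Big\|_p.$$

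*Proof.* Apply (2.5) to the differences of $V$. This gives $\|V^*\|_p\lesssim\|\sum_jD_jw_j\|_p$, where $w_j=\sum_{k:(j,k)\in\Gamma}\varepsilon_k'\xi_k'$. Given $(\varepsilon',\xi')$, the $D_jw_j$ are martingale differences. A second application of (2.5) inserts the signs $\varepsilon_j$. ∎

**Lemma 4.3.** *Let $\mathbb A$ have finite cotype $r\ge p$ and let $\delta>0$. Then $\{1,\dots,n\}$ splits into $m$ singletons $\{n_i\}$ and $m+1$ possibly empty intervals $J$ with $\|\sum_{k\in J}\xi_k\|_p\le\delta$. Furthermore, there are numbers $y_i\ge\max\{\delta,\|\xi_{n_i}\|_p\}$ with $\sum_{i\le m}y_i^r\le Cy^r$, where $C=C(\mathbb A,r)$.*

*Proof.* Put $n_0=0$. For as long as possible, let $n_i$ be the first $k>n_{i-1}$ with $\|S_k-S_{n_{i-1}}\|_p>\delta$. Set $\eta_i=S_{n_i}-S_{n_{i-1}}$ and $y_i=\|\eta_i\|_p$. Then $y_i\ge\|\xi_{n_i}\|_p$ by Jensen's inequality. Minkowski's inequality (using $r\ge p$), cotype, and (2.4) give
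$$\Big(\sum y_i^r\Big)^{1/r}\le\Big\|\Big(\sum|\eta_i|^r\Big)^{1/r}\Big\|_p\le C\Big\|\sum\varepsilon_i\eta_i\Big\|_p\le2Cy.\qquad∎$$

**Proposition 4.4.** *Let $\mathbb A$ be a UMD Banach algebra of finite cotype $r\ge p$. There is $C=C(\mathbb A,p,r)$ with*
$$y/C\le\|U^*\|_p\le Cy\exp(Cy^r).$$

*Proof.* The martingale $U$ has differences $D_k=(1+U_{k-1})\xi_k\in L^p$. Since $\mathsf E[U_{k-1}]=0$, (2.5) and Jensen's inequality given $\xi'$ yield
$$\|U^*\|_p\asymp\Big\|\sum(1+U_{k-1})\xi_k'\Big\|_p\ge\Big\|\sum\xi_k'\Big\|_p=y.$$
(For $p=1$ this step expresses the boundedness of the first Hoeffding projection on martingale $H^1$; compare [17].)

For the upper bound, note that $U_l-S_l=\sum_{j<k\le l}D_j\xi_k$. Use Lemma 4.2, then Proposition 2.3(2) given $(\xi,\xi')$, and then independence and (2.5). This gives
$$\|(U-S)^*\|_p\lesssim\Big\|\Big(\sum_j\varepsilon_jD_j\Big)\Big(\sum_k\varepsilon_k'\xi_k'\Big)\Big\|_p\le\Big\|\sum_j\varepsilon_jD_j\Big\|_p\Big\|\sum_k\varepsilon_k'\xi_k'\Big\|_p\lesssim y\,\|U^*\|_p.$$
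With (2.4) we obtain $\|U^*\|_p\le4y+C_1y\|U^*\|_p$. Setting $\delta=1/(2C_1)$,
$$\|U^*\|_p\le8y\qquad\text{whenever } y\le\delta.\tag{4.1}$$

If $y>\delta$, apply Lemma 4.3, which then has $m\ge1$. The variable $1+U^*$ is at most the product of the corresponding variables for the $2m+1$ blocks, and these are independent. By (4.1) and $(m+1)\delta\le2\sum y_i$,
$$\|U^*\|_p\le(1+8\delta)^{m+1}\prod_i(1+y_i)\le\exp\Big(17\sum_iy_i\Big)\le\exp\Big(17\delta^{1-r}\sum_iy_i^r\Big).$$
Since $\sum y_i^r\le Cy^r$ and $1\le y/\delta$, the claim follows. ∎

The trace and operator norms are not UMD uniformly in $d$. For them we first reduce to polynomially many factors and then merge the factors dyadically, as in the Rademacher–Menshov inequality.

**Proposition 4.5.** *Let the $\xi_k$ be $\mathbb C^{d\times d}$-valued, $1\le q\le\infty$, and $y=\|S_n\|_{p,q}$. There is $C=C(p)$ such that $\|U_n-S_n\|_{p,q}\le Cy^2\log(2d)$ whenever $Cy\log(2d)\le1$.*

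*Proof.* We may assume $0<y\le1$.

**Step 1: reduction to few factors.** In this step we work in $\mathcal S^2$, where $\|S_n\|_{p,2}\le\sqrt d\,y$. Put $\lambda=\kappa d^{-3/2}$, with $\kappa=\kappa(p)\le1$ chosen below. Apply Lemma 4.3 with $\delta=\lambda^2y$ and $r=\max\{2,p\}$. Then $m\lesssim(\sqrt d/\lambda^2)^r$. After adding empty blocks, there are exactly $2^L$ consecutive blocks, with $L\le C(p)\log(2d)$.

For $k$ in a block $J$ put
$$D_k=\Big(\prod_{j\in J,\,j<k}(I+\xi_j)\Big)\xi_k,\qquad\eta_J=\sum_{k\in J}D_k=\prod_{k\in J}(I+\xi_k)-I.$$
Let $\Gamma$ consist of the pairs $j<k$ that lie in a common block, and define $V$ as in Lemma 4.2. Then $\sum_{k\le l}D_k=S_l+V_l$. Write $v=\|\max_l|V_l|_2\|_p<\infty$.

For the $m+1$ intervals $J$ of Lemma 4.3, which contain all pairs in $\Gamma$, set
$$a_J^2=\sum_{j\in J}|D_j|_2^2,\qquad b_J^2=\sum_{k\in J}|\xi_k'|_2^2,\qquad a^2=\sum_Ja_J^2,\qquad b^2=\sum_Jb_J^2.$$
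Lemma 4.2 and Kahane's inequality give $v\lesssim\|(\sum_Ja_J^2b_J^2)^{1/2}\|_p$. The Hilbert space form of (2.5), Proposition 4.4, and (2.4) give
$$\|a_J\|_p\lesssim\lambda^2y,\qquad\|a\|_p\lesssim\sqrt d\,y+v,\qquad\|b\|_p\lesssim\sqrt d\,y.$$
Pointwise, we have
$$\Big(\sum_Ja_J^2b_J^2\Big)^{1/2}\le\lambda ab+\sum_{J:\,b_J>\lambda b}a_Jb_J\qquad\text{and}\qquad\sum_{J:\,b_J>\lambda b}b_J\le\frac b\lambda.$$
Condition on $\xi'$ and use Minkowski's inequality. For some $C_0=C_0(p)$ that does not depend on $\kappa$,
$$v\lesssim\|b\|_p\Big(\lambda\|a\|_p+\lambda^{-1}\max_J\|a_J\|_p\Big),\qquad\text{so}\qquad v\le C_0\kappa\,(2d^{-1/2}y^2+v).$$
Choose $\kappa\le1/(3C_0)$. Then $v\le d^{-1/2}y^2$. Returning to the $q$-norm, $\Sigma_0=\sum_J\eta_J$ satisfies
$$\|\Sigma_0-S_n\|_{p,q}\le y^2.$$

**Step 2: merging.** Merge adjacent blocks in pairs, and repeat. Let $\Sigma_l$ be the sum of the $\eta_J$ over the blocks present after $l$ rounds, so that $\Sigma_L=U_n$. Let $\alpha_i$ and $\beta_i$ be the terms of $\Sigma_l$ belonging to the left and right block of the $i$-th pair. Merging replaces $\alpha_i+\beta_i$ by $\alpha_i+\beta_i+\alpha_i\beta_i$. Hence
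$$\Sigma_{l+1}-\Sigma_l=\sum_i\alpha_i\beta_i=\mathsf E_\varepsilon\Big[\Big(\sum_i\varepsilon_i\alpha_i\Big)\Big(\sum_i\varepsilon_i\beta_i\Big)\Big].$$
For fixed signs the two factors are independent, and by (2.4) each has norm at most $2\|\Sigma_l\|_{p,q}$. Thus
$$\|\Sigma_{l+1}-\Sigma_l\|_{p,q}\le4\|\Sigma_l\|_{p,q}^2.$$
If $(1+16L)y\le1$, induction gives $\|\Sigma_l-S_n\|_{p,q}\le(1+16l)y^2\le y$ for all $l\le L$. The case $l=L$ is the claim. ∎

*Proof of Theorem 4.1.* Let $(t_k)$ run through the dyadic partitions of $[0,T]$. Embed $\mathbb C^{d\times d}$ isometrically in $\mathcal S^q$, so that the constants of Proposition 4.4 do not depend on $d$.

For the upper bounds we may assume $y<\infty$. Apply Propositions 4.4 and 4.5 to $\xi_k=Y_{t_k}-Y_{t_{k-1}}$, which are centred by Remark 3.3. Then (2.1), Fatou's lemma, and right-continuity give (2) and the upper bound in (1).

For the lower bound, assume $z<\infty$ and take $\xi_k=Z_{t_{k-1},t_k}-I$ instead. These are independent, centred by Theorem 3.1(2), and in $L^p$ by (2.3). Proposition 4.4 gives $\|\sum_k\xi_k\|_{p,q}\le Cz$. Now
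$$\sum_k\xi_k=\int_0^TH_u\,\mathrm dY_u,\qquad\text{where } H_u=Z_{t_{k-1},u-}\text{ for } u\in(t_{k-1},t_k].$$
By Lemma 2.1(1), $H$ tends to $I$ pointwise as the mesh shrinks. It is dominated by the locally bounded predictable process $u\mapsto\sup_{s\le v<u}|Z_{s,v}|$. Hence $\sum_k\xi_k\to Y_T$ in probability by [9, I.4.31], and Fatou's lemma gives $y\le Cz$. ∎

The lower bound in Theorem 4.1(1) has the right order for all $y$, since $z\le4y$ for the processes $\tilde Y$ of Remark 3.3. The next two examples deal with the upper bounds.

**Example 4.6** (The exponent $r$ is optimal). For each $s\in\{2,p,q\}$ we give products of $n$ factors for which $y=O(n^{1/s})$ while $z$ grows exponentially in $n$.

- For $s=2$, take $d=1$ and $\xi_k=i\varepsilon_k$. Then $y=O(\sqrt n)$ and $|Z_n|=2^{n/2}$.
- For $s=p$, take $d=1$. Let $\xi_k=\pm R$ with probability $R^{-p}/2$ each, and $\xi_k=0$ otherwise. For fixed $n$ and $R\to\infty$, one has $y^p\to n$ and $\mathsf E|Z_n|^p\to2^n$.
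- For $s=q$, take $d=n+1$ and $\xi_k=2\varepsilon_ke_{k,k+1}$. Then $y=2n^{1/q}$, and the upper right entry of $Z_n$ has modulus $2^n$. ∎

**Example 4.7** (The logarithm is optimal for $q\in\{1,\infty\}$). We use the logarithmic growth of the triangular projection; see Kwapień and Pełczyński [14]. Let $H$ be the $n\times n$ matrix with zero diagonal and $h_{jk}=1/(k-j)$ for $j\neq k$. Hilbert's inequality gives $|H|\le\pi$, while
$$\sum_{j<k}h_{jk}=\sum_{l=1}^{n}\frac{n-l}{l}\ge n(\log n-1).$$
Let $d=3n$, $a>0$, and $\Lambda=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n)$.

For $q=\infty$, take $\xi_k=a\varepsilon_k(e_{12}\otimes e_{kk}+e_{23}\otimes He_{kk})$. Products of three factors vanish, so
$$U_n-S_n=a^2e_{13}\otimes\Lambda H^+\Lambda,$$
where $H^+$ is the upper triangular part of $H$. Testing on the constant vector gives $|H^+|\ge\log n-1$.

For $q=1$, take $\xi_k=an^{-1/2}\varepsilon_k(e_{12}\otimes e_{k1}+e_{23}\otimes e_{1k})$. With $Q=\sum_{j<k}e_{jk}$,
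$$U_n-S_n=a^2n^{-1}e_{13}\otimes\Lambda Q\Lambda,\qquad\pi|Q|_1\ge\operatorname{tr}(QH^\top)\ge n(\log n-1).$$

In both cases, for every outcome,
$$\max_l|S_l|_q\le\pi a\qquad\text{and}\qquad|U_n-S_n|_q\ge\frac{a^2(\log n-1)}\pi.\tag{4.2}$$
Taking $a$ small shows that the factor $\log(2d)$ in Theorem 4.1(2) has the optimal order. Fixing $a$ and letting $n\to\infty$ shows that $z$ admits no bound in terms of $y$ alone. ∎

## 5. The infinite horizon

**Theorem 5.1** (Non-commutative Kakutani criterion). *Let $Y$ be a local martingale and $1\le p<\infty$. The following are equivalent.*

- (i) *$Z_t$ converges in $L^p$ as $t\to\infty$.*
- (ii) *$\sup_{t\ge0}|Z_t|\in L^p$.*
- (iii) *$Y$ is bounded in $L^p$.*
- (iv) *$[Y]^c_\infty+(|x|^2\mathbf 1_{|x|\le1}+|x|^p\mathbf 1_{|x|>1})*\nu_\infty<\infty$.*

*Proof.* By Theorem 3.1, $Z$ is a martingale. Also $\tau=\infty$, because $\mathsf E[I+\Delta Y_t]=I$. Theorem 4.1(1) with $q=2$ and $T\to\infty$ shows that (ii) and (iii) are equivalent. Martingale convergence shows that (ii) implies (i).

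Assume (i). By (2.3), $\|Z_{s,t}-I\|_p\le\|Z_t-Z_s\|_p$. Fix $s$ so large that $Z_s\in L^p$ and this bound is at most $\frac14$ for all $t\ge s$. Lemma 2.2, applied along finite grids, gives $\|\sup_{t\ge s}|Z_{s,t}-I|\|_p\le3$. Theorem 3.1(1) gives $\sup_{t\le s}|Z_t|\in L^p$. These two suprema are independent, so (ii) follows.

It remains to compare (iii) and (iv). By (2.4) and the Burkholder–Davis–Gundy inequalities, (iii) is equivalent to $\mathsf E\big[[Y]_\infty^{p/2}\big]<\infty$. Here $[Y]=[Y]^c+|x|_2^2*\mu$, and $[Y]^c$ is deterministic. The function $\phi(x)=(1+|x|_2^2)^{p/2}-1$ is comparable to the integrand in (iv).

If (iv) holds, the scalar case of Theorem 3.1(2) gives
$$\mathsf E\big[(1+|x|_2^2*\mu_t)^{p/2}\big]\le\mathsf E\Big[\prod_{s\le t}(1+\phi(\Delta Y_s))\Big]=\mathscr E(\phi*\nu)_t\le\exp(\phi*\nu_\infty),$$
and (iii) follows.

If (iii) holds, then $[Y]^c_\infty<\infty$. Choose $n$ such that $\sigma=\inf\{t:[Y]_t>n\}$ is infinite with positive probability. The jumps before $\sigma$ contribute a bounded amount to $\phi*\mu_\sigma$, and the jump at $\sigma$ contributes at most $(1+[Y]_\infty)^{p/2}$. Hence
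$$\mathsf P[\sigma=\infty]\;\phi*\nu_\infty\le\mathsf E[\phi*\nu_\sigma]=\mathsf E[\phi*\mu_\sigma]<\infty.\qquad∎$$

**Theorem 5.2** (Dichotomy). *Suppose $Z$ is a local martingale that is bounded in $L^1$. Let $Z_\infty$ be its almost sure limit and $\Pi=\mathsf E[Z_\infty]$. Then $\Pi^2=\Pi$, the martingale $Z\Pi$ is uniformly integrable, and $Z(I-\Pi)\to0$ almost surely. In particular, $Z$ is uniformly integrable if and only if $\Pi=I$.*

*Proof.* By Theorem 3.1(3) and (2.3), each $Z_{s,\cdot}$ is an $L^1$-bounded martingale. Its limit $Z_{s,\infty}$ is integrable and independent of $\mathscr F_s$, and $Z_\infty=Z_sZ_{s,\infty}$. Taking expectations gives $\mathsf E[Z_{s,\infty}]=\Pi$. Therefore
$$\mathsf E[Z_\infty\mid\mathscr F_s]=Z_s\Pi,\qquad s\ge0,$$
so $Z\Pi$ is uniformly integrable. Letting $s\to\infty$ gives $Z_\infty=Z_\infty\Pi$, and one more expectation gives $\Pi=\Pi^2$. ∎

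**Example 5.3** (A proper projection). Let $b_k=k^{-1/2}$, $\xi_k=\varepsilon_k(e_{11}+b_ke_{12})$, and $R_n=\prod_{k\le n}(1+\varepsilon_k)$. Then $Z_n=\left(\begin{smallmatrix}R_n&Q_n\\0&1\end{smallmatrix}\right)$ with
$$Q_n=\sum_{k=1}^nb_k(R_k-R_{k-1})=b_nR_n-1+\sum_{k=1}^{n-1}(b_k-b_{k+1})R_k.$$
Since $\|R_k\|_1=1$, the sequence $Q_n$ converges in $L^1$, while $R_n\to0$ almost surely. So $Z$ is bounded in $L^1$ and $\Pi=e_{22}$. Yet $Yv$ has infinite quadratic variation for every $v\ne0$. Hence the criterion of Theorem 5.1 cannot be applied one column at a time. ∎

We now allow a drift. For special $Y$, write $K_{s,t}=\mathscr E(B^Y-(B^Y)^s)_t$. By Theorem 3.1(2), this equals $\mathsf E[Z_{s,t}]$.

**Theorem 5.4** (Lévy–Khintchin formula at infinity). *Let $\tau=\infty$ and $1\le p<\infty$. The following are equivalent.*

- (i) *$Z_t$ converges in $L^p$ to a non-degenerate limit $Z_\infty$.*
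- (ii) *$Y$ is special, $N=Y-B^Y$ is bounded in $L^p$, and $\sup_{t\ge s}|K_{s,t}-I|\to0$ as $s\to\infty$.*

*In this case $\sup_{t\ge0}|Z_t|\in L^p$ and $\mathsf E[Z_\infty]=\lim_{t\to\infty}\mathscr E(B^Y)_t$.*

*Proof.* Under either condition, Theorem 3.1(1) and Remark 3.3 show that $Y$ is special and that $N_T$ and $\sup_{t\le T}|Z_t|$ belong to $L^p$ for all finite $T$.

Assume (i). By Lemma 3.2 for $Z_\infty$ and convergence in $L^p$, there is $c>0$ such that $\|Z_sa\|_p\ge c|a|$ for all matrices $a$ and all large $s$. By independence,
$$c\,|K_{s,t}-I|\le c\,\|Z_{s,t}-I\|_p\le\|Z_t-Z_s\|_p\to0.$$
So the requirement on $K$ holds under either condition.

Fix $s$ with $|K_{s,t}-I|\le\frac12$ for all $t\ge s$, and abbreviate $K_t=K_{s,t}$. Since $K_u-K_t=K_t(K_{t,u}-I)$, the function $K$ converges to an invertible matrix $K_\infty$. We now use a matrix form of the multiplicative compensation in [3, Theorem 3.1]. The process
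$$\tilde N=\int_{(s,\cdot]}K_{u-}\,\mathrm dN_u\,K_u^{-1}$$
is a local martingale with independent increments. With $M=\mathscr E(\tilde N)$, integration by parts gives
$$\mathrm d(MK)=\mathrm dM\,K+M_-\,\mathrm dK=M_-K_-\,\mathrm dY\qquad\text{on }(s,\infty).$$
Hence $Z_{s,t}=M_tK_t$.

Because $K$ and $K^{-1}$ are bounded, $[\tilde N]_\infty$ and $[N]_\infty-[N]_s$ are comparable. By Theorem 5.1, $N$ is therefore bounded in $L^p$ if and only if $Z_{s,t}$ converges in $L^p$. By Lemma 3.2, $Z_s\in L^p$ is non-degenerate, so the latter is equivalent to convergence of $Z_t=Z_sZ_{s,t}$ in $L^p$.

When these properties hold, $\sup_t|Z_{s,t}|\in L^p$ and $Z_{s,\infty}$ has the invertible mean $K_\infty$. Thus $Z_\infty=Z_sZ_{s,\infty}$ is non-degenerate, and the remaining claims follow. ∎

Our last result decides in which Schatten classes the equivalence of (i) and (iii) in Theorem 5.1 has an analogue for operators.

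**Corollary 5.5** (Infinite products of random operators). *Fix $1\le p<\infty$ and $1\le q\le\infty$. The following statement is true if and only if $1<q<\infty$: for all independent centred $\xi_1,\xi_2,\ldots\in L^p(\mathcal S^q)$, the sequence $\prod_{k\le n}(I+\xi_k)-I$ converges in $L^p(\mathcal S^q)$ exactly when $\sum_k\xi_k$ does.*

*Proof.* Let $1<q<\infty$. If the series converges, Proposition 4.4 shows that $\|U_m\|_p$ is bounded and $\|U_{m,n}\|_p\to0$ as $m,n\to\infty$. Hence $\|U_n-U_m\|_p\le(1+\|U_m\|_p)\|U_{m,n}\|_p\to0$. If the products converge, then $\|U_{m,n}\|_p\to0$ by (2.3). Lemma 2.2 and the lower bound in Proposition 4.4 then give $\|S_n-S_m\|_p\to0$.

Let $q\in\{1,\infty\}$. Take independent instances of Example 4.7 with $a_m=2^{-m}$ and $a_m^2\log n_m\to\infty$. Place them on mutually orthogonal subspaces and list their terms one instance after another. By (4.2), the series converges uniformly over all outcomes, while the products are unbounded for every outcome. ∎

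## 6. Concluding remarks

The scalar theorem of [3] thus holds for matrices, in discrete and continuous time, with an exact condition for its validity at $t=\infty$ when the limit is non-degenerate. The associated moment bounds are optimal in their growth exponent, in the range of Schatten norms, and, for small martingales, in the dependence on $d$ at the two end points.

Three questions are not answered here. From time $\tau$ onwards, condition (a) of Theorem 3.1 is only sufficient, and we have no replacement that is also necessary. When uniform integrability fails, we have neither a criterion for $L^1$-boundedness nor a formula for $\Pi$ in terms of the characteristics; Example 5.3 rules out the obvious candidate for $\Pi$. Finally, we have not determined the best dependence of the constants in Theorem 4.1 on $p$ and $q$.
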